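\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\Int}{\operatorname{int}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\title{Knotted symplectic submanifold fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For $n\ge 4$, we show that every smooth knot $\Sp^{2n}\subset\Sp^{2n+2}$ whose complement has the homotopy groups of a circle up to degree $3$ is realized by a standard symplectic ball in $(\D^{n+1},\omega_{\std})$ whose boundary is formally isotopic to the standard contact embedding. This follows from an $h$-principle for codimension $2$ concordances. In the other direction, the fundamental group of the complement of a symplectic disk always comes from the boundary. As an application, we find infinitely many formally standard, pairwise non-isotopic contact embeddings of $(\Sp^{2n-1},\xi_{\std})$ in $(\Sp^{2n+1},\xi_{\std})$.
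\end{abstract}
\maketitle

\section{Introduction}
A basic problem in symplectic topology is to decide how much of a filling is determined by its contact boundary. By the theorems of Gromov \cite{Gr85} and Eliashberg--Floer--McDuff \cite{McD}, every Liouville filling of a standard contact sphere is a ball. For submanifolds, the interesting case is codimension $2$, since Gromov's $h$-principle applies in higher codimension. In this paper, a \emph{filling} is a compact symplectic submanifold $W^{2n}$ of the unit ball $(\D^{n+1},\omega_{\std})\subset\C^{n+1}$, with $\partial W=W\cap\Sp^{2n+1}$, that is tangent to the radial vector field near $\partial W$. It is a Liouville domain, and $\partial W$ is a contact submanifold. Casals asked whether the fillings of the linear sphere $\Sp^3\subset\Sp^5$ are symplectically unknotted. Motivated by this question, Zhou \cite{Z25} proved that every filling of the linear sphere $\Sp^{2n-1}\subset\Sp^{2n+1}$, $n\ge2$, is smoothly unknotted.

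It is natural to ask where this unknottedness comes from. It could depend on the contact isotopy class of the boundary, or it could be a general property of symplectic hypersurfaces, already forced by the smooth and homotopical data of the boundary. The classical cases suggest the second answer. For $n=1$, the theory of quasipositive links \cite{Ru,BO} applies, and a symplectic disk bounded by a smoothly trivial knot is unknotted. For $n\ge2$, if a \emph{complex} hypersurface is a disk with smoothly trivial boundary, then the Lefschetz theorem for its complement and Levine's criterion \cite{Lev} show that it is unknotted.

We show that in high dimensions the first answer is the correct one, and that most smooth knots are symplectic. For a smooth knot $K\cong\Sp^{2n}$ in $\Sp^{2n+2}$, let $\Delta_K\subset\D^{n+1}$ be the disk obtained by removing a small ball centered on $K$. Its boundary is the linear sphere.

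\begin{theorem}\label{thm:main}
Let $n\ge4$, and let $K\subset\Sp^{2n+2}$ be a smooth knot whose complement has $\pi_1=\Z$ and $\pi_2=\pi_3=0$. Then there is a filling $W\subset(\D^{n+1},\omega_{\std})$ such that
\begin{enumerate}
\item $W$ is smoothly isotopic to $\Delta_K$;
\item $W$ is Liouville homotopic to the standard ball;
\item $\partial W$ is the image of a contact embedding $(\Sp^{2n-1},\xi_{\std})\to(\Sp^{2n+1},\xi_{\std})$ that is formally isotopic to the linear one.
\end{enumerate}
\end{theorem}

Isotopies of fillings are allowed to move the boundary. There are infinitely many such knots for each $n\ge4$, see Example \ref{ex:knots}. Thus there are infinitely many smoothly knotted symplectic hyperplanes $\C^n\to\C^{n+1}$ that are conical and formally standard at infinity.

Theorem \ref{thm:main} comes from an $h$-principle that applies to any filling. A \emph{concordance} starting at $\Gamma\subset\Sp^{2n+1}$ is a smooth cylinder $\Delta\cong\Gamma\times[0,1]$ in $\Sp^{2n+1}\times[0,1]$ with one end equal to $\Gamma\times\{0\}$ and the other in $\Sp^{2n+1}\times\{1\}$. We write $E$ for its exterior, and $\partial_-E,\partial_+E$ for the parts of $E$ at heights $0,1$.

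\begin{theorem}\label{thm:conc}
Let $n\ge4$, let $W_0$ be a filling, and let $\Delta$ be a concordance starting at $\partial W_0$ such that $(E,\partial_+E)$ is $3$-connected. Then $W_0\cup\Delta$ is smoothly isotopic to a filling that is Liouville homotopic to $W_0$. In particular, a smooth proper disk $D^{2n}\subset\D^{n+1}$ is isotopic to a filling whenever the pair $(\D^{n+1}\setminus D,\Sp^{2n+1}\setminus\partial D)$ is $3$-connected.
\end{theorem}

For a complex hypersurface, the corresponding pair is $n$-connected. So symplectic hypersurfaces fail the Lefschetz theorem in all degrees from $4$ to $n$. The theorem does survive in degree $1$, whatever the contact boundary is.

\begin{theorem}\label{thm:pi1}
Let $n\ge1$, and let $W$ be a filling such that $W$ and $\partial W$ are connected and $\pi_1(\partial W)\to\pi_1(W)$ is surjective. Then
$$\pi_1(\Sp^{2n+1}\setminus\partial W)\to\pi_1(\D^{n+1}\setminus W)$$
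is surjective. In particular, if $\Delta_K$ is isotopic to a filling, then the group of $K$ is $\Z$.
\end{theorem}

So the assumption on $\pi_1$ in Theorem \ref{thm:main} is necessary. When $K$ is non-trivial, Zhou's theorem implies that the boundary of our filling is not contact isotopic to the linear sphere. These boundaries can also be distinguished from one another.

\begin{theorem}\label{thm:infinite}
For $n\ge4$, there are infinitely many contact embeddings of $(\Sp^{2n-1},\xi_{\std})$ in $(\Sp^{2n+1},\xi_{\std})$ that are formally isotopic to the linear one, bound symplectic disks, and are pairwise not isotopic through contact embeddings.
\end{theorem}

The first formally isotopic but non-isotopic contact embeddings in high dimensions were found by Casals--Etnyre \cite{CaE}. Further examples are due to C\^ot\'e--Fauteux-Chapleau \cite{CF} and Avdek \cite{Av}, and Zhou \cite{Z21} found infinite families of embeddings of unit cotangent bundles of spheres. We do not know of an earlier infinite family for the standard sphere.

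\begin{remark}
Casals' question, which concerns the linear boundary itself, is not settled here. We also do not know whether the assumptions on $\pi_2$ and $\pi_3$ in Theorem \ref{thm:main} are needed, and we have no knotted examples for $n=2,3$. Our examples show that the fundamental group and the integral homology of the complement do not force unknottedness. One has to control the infinite cyclic cover, and Remark \ref{rmk:linear} explains how holomorphic curves do so for the linear boundary.
\end{remark}

The exterior of a knotted disk with trivial boundary needs handles of index above the middle dimension, so Weinstein handles do not suffice. We divide a trivial Liouville cobordism into two pieces that carry cancelling handles of high index. Each piece is attached along a codimension $2$ contact submanifold \emph{with boundary}. Such submanifolds satisfy Gromov's $h$-principle, so we can make the pieces link the filling in any prescribed smooth way, without changing the ambient ball or the filling itself. The high index handles come from the cobordisms of Eliashberg--Murphy \cite{EMu}, multiplied by a disk. The idea of embedding such products by Gromov's codimension $2$ $h$-principle is due to Eliashberg--Ogawa--Yoshiyasu \cite{EOY}. The proof of Theorem \ref{thm:pi1} adapts the degree and covering space arguments of \cite{McD,BGZ,Z25} to curves that meet the filling in an uncontrolled number of points.

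We collect the $h$-principles in \S\ref{s2} and construct the cancelling handles in \S\ref{s3}. Theorem \ref{thm:conc} is proved in \S\ref{s4}, Theorems \ref{thm:main} and \ref{thm:infinite} in \S\ref{s5}, and Theorem \ref{thm:pi1} in \S\ref{s6}. We assume $n\ge4$ in \S\S\ref{s3}--\ref{s5}.

\section{Stabilized cobordisms}\label{s2}
\subsection{The $h$-principles}
A formal isocontact (or isosymplectic) embedding is a smooth embedding, together with a homotopy of its differential through bundle monomorphisms to an isocontact (or isosymplectic) one. We use the following results.

\begin{theorem}[\cite{BEM}, {\cite[Theorem 1.1]{EMu}}]\label{thm:EM}
Every almost contact structure on a closed manifold is homotopic to an overtwisted contact structure. Let $C$ be a connected cobordism of dimension at least $6$ between non-empty contact manifolds, with overtwisted negative end. Then every almost symplectic structure on $C$ compatible with the contact structures is homotopic, relative to the boundary, to a Liouville cobordism structure.
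\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{CPP}}]\label{thm:CPP}
A codimension $2$ formal isocontact embedding of a closed contact manifold in a contact manifold of dimension at least $5$ is formally isotopic to an isocontact embedding.
\end{theorem}

The next theorem is Gromov's $h$-principle for codimension $2$ embeddings of open manifolds, in its parametric and relative forms. See \cite[\S\S3.4.2--3.4.3]{Gr86} and \cite[Chapter 12]{EMi}, and also \cite[Theorem 2.3]{CaP}.

\begin{theorem}\label{thm:Gromov}
\begin{enumerate}
\item Let $N$ be a compact contact manifold without closed components, and let $Y$ be a contact manifold of dimension $\dim N+2$. The inclusion of the space of isocontact embeddings $N\to Y$ in the space of formal ones is a weak homotopy equivalence.
\item Let $C$ be a compact symplectic manifold with corners, and let $N\subset\partial C$ be a face such that no component of $C$ has its whole boundary in $N$. Let $f:C\to M$ be a codimension $2$ formal isosymplectic embedding that is genuine near $N$, with $[f^*\omega_M-\omega_C]=0$ in $H^2(C,N;\R)$. Then $f$ is formally isotopic, relative to $N$, to an isosymplectic embedding.
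\end{enumerate}
\end{theorem}

\subsection{Stable sets and stabilizations}\label{ss:stab}
A vector field $v$ on a cobordism $T$ is \emph{admissible} if it points inward along $\partial_-T$ and outward along $\partial_+T$. Its \emph{stable set} $K(v)\subset\partial_-T$ is the compact set of points whose forward trajectories never reach $\partial_+T$. Liouville vector fields are denoted by $Z$. We use polar coordinates $(\rho,\theta)$ on $\C$, and write $D_\delta=\{\rho\le\delta\}$.

\begin{defn}
A Liouville cobordism $T$ is a \emph{stabilization} of a Liouville cobordism $C$ if it contains $(C\times D_\delta,\lambda_C+\frac12\rho^2d\theta)$ with $\partial_\pm C\times D_\delta\subset\partial_\pm T$, in such a way that the Liouville trajectories that leave this region reach $\partial_+T$, and those that miss it run from $\partial_-T$ to $\partial_+T$.
\end{defn}

Let $w$ be an admissible field on $C$ that equals $Z_C$ near $\partial C$. We extend it to $T$ by
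\begin{equation}\label{eqn:ext}
\overline w=Z+\chi(\rho)(w-Z_C),
\end{equation}
where $\chi$ is a cut-off function equal to $1$ near $0$. Since $\rho$ grows exponentially along $\overline w$, we have $K(\overline w)=K(w)\times\{0\}$. Suppose that $w$ is gradient-like for a Morse function with a single critical level. Then $\overline w$ has the same zeros and indices, no trajectory joins two zeros, and each end of each trajectory is a zero or a boundary point. Hence $\overline w$ is also gradient-like for such a Morse function. All our Morse functions are constant on $\partial_\pm$.

There are two examples.

\emph{Product handles.} Let $X$ be a Liouville domain, and let $N\subset\partial X$ be a closed codimension $2$ contact submanifold with a trivialized normal bundle. Let $C$ be a Liouville cobordism with $\partial_-C=N$. After moving $\partial X$ in the completion, we may assume that the contact form is $\lambda_C+\frac12\rho^2d\theta$ on a neighborhood $N\times D_\epsilon$. For $\delta<\epsilon$, the Liouville forms on $X$ and $C\times D_\delta$ glue, and $Z$ points outward along every face of the union. Rounding the corners gives a Liouville domain, obtained from $X$ by attaching a stabilization of $C$.

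\emph{Products of domains.} Let $A\subset\Int B$ be Liouville domains, and let $0<a<b$. After rounding corners, the region between $A\times D_a$ and $B\times D_b$ is a stabilization of $B\setminus\Int A$.

\subsection{Embeddings}
An embedding $f$ of $(X,\lambda)$ in $\C^m$ is \emph{exact} if $f^*\lambda_{\std}-\lambda$ is exact. The following is a relative form of the embedding step in \cite{EOY}.

\begin{proposition}\label{prop:embed}
Let $X'=X\cup T$ be a $2m$-dimensional Liouville domain, where $X$ is a Liouville subdomain and $H^1(T,\partial_-T;\R)=0$. Let $C\subset T$ be a compact codimension $2$ symplectic submanifold with corners, tangent to $Z$, that contains the set $Q$ of points of $T$ whose forward trajectories never reach $\partial_+T$. Let $f:X'\to\C^m$ be a formal symplectic embedding that is genuine and exact near $X$.

Then $f$ is formally isotopic, relative to $X$, to an embedding that is symplectic on a neighborhood of $X\cup C$. This neighborhood contains a Liouville subdomain $X''\supset X$ that differs from $X'$ by a trivial collar, and the new embedding is exact on any such $X''$.
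\end{proposition}
\begin{proof}
Put $N=C\cap\partial_-T$. As $Z$ is tangent to $C$ and points inward along $N$, Stokes' theorem shows that no component of $C$ has its whole boundary in $N$. The relative class of $f^*\omega_{\std}-d\lambda$ vanishes, because $f^*\lambda_{\std}-\lambda$ is exact near $X$. We apply Theorem \ref{thm:Gromov}(2) in the complement of $f(\Int X)$ to make $f$ symplectic on $C$. The formal data identify the two symplectic normal bundles of $C$, so the neighborhood theorem makes $f$ symplectic near $X\cup C$.

Under the backward flow, $X'$ is eventually contained in any given neighborhood of $X\cup Q$. The union of its image with a slight enlargement of $X$, with the corner rounded, is a domain $X''$ as required. Exactness holds because $H^1(X'';\R)\to H^1(X;\R)$ is injective.
\end{proof}

\section{Thin handles}\label{s3}
\subsection{Moving a thin handle}
Let $v$ be an admissible field on a cobordism $T$ with $\partial_-T=Y$. Let $\Gamma_t$, $t\in[0,1]$, be an isotopy of closed submanifolds of $Y$ with $\Gamma_1\cap K(v)=\emptyset$. We write $\Delta(\Gamma_t,v)$ for the cylinder formed by the trace of $\Gamma_t$ in a collar added below $T$, followed by the flow-out of $\Gamma_1$ along $v$. Its isotopy class relative to the lower end is unchanged when $(\Gamma_t,v)$ varies continuously, provided that $\Gamma_0$ is fixed and $\Gamma_1\cap K(v)$ stays empty.

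\begin{defn}\label{def:thin}
Let $T$ be a Liouville cobordism with a Morse function $F$ that has a single critical level. We call $(T,F)$ \emph{thin} if there are a compact codimension $2$ contact submanifold $N\subset Y=\partial_-T$ without closed components, and a path $v_s$ of admissible fields, such that
\begin{enumerate}
\item[(T1)] $v_0=Z$, the field $v_1$ is gradient-like for $F$, and $K(v_s)\subset N$ for all $s$;
\item[(T2)] every closed codimension $2$ submanifold of $Y\setminus K(v_1)$ is isotopic, within $Y\setminus K(v_1)$, to one that misses $N$.
\end{enumerate}
\end{defn}

We say that $F$ is \emph{regular along} a submanifold $\Delta$ if $F|_\Delta$ has no critical points.

\begin{lemma}\label{lem:move}
Let $(T,F)$ be thin. Let $\Delta\subset T$ be a proper codimension $2$ submanifold along which $F$ is regular, and put $\Gamma=\Delta\cap Y$. Then there is a contact isotopy $\psi_t$ of $Y$, with $\psi_1(\Gamma)\cap K(Z)=\emptyset$, such that $\Delta$ is isotopic to $\Delta(\psi_t(\Gamma),Z)$ relative to its lower end.
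\end{lemma}
\begin{proof}
In the critical level, $\Delta$ misses the critical points, and hence their stable and unstable manifolds. We can therefore straighten $\Delta$ so that it is tangent to $v_1$ near and above this level. Below the level it is the trace of an isotopy. Thus $\Delta$ is isotopic to $\Delta(\phi_t(\Gamma),v_1)$ for a smooth ambient isotopy $\phi_t$ of $Y$. By (T2), we may prolong $\phi_t$ so that $\phi_1(\Gamma)\cap N=\emptyset$. By (T1), $\Delta$ is then isotopic to $\Delta(\phi_t(\Gamma),Z)$.

Consider the isotopy $g_t=\phi_t^{-1}|_N$. It starts at the inclusion and ends in $Y\setminus\Gamma$. By homotopy lifting, it underlies a path of formal isocontact embeddings starting at the genuine inclusion. Using Theorem \ref{thm:Gromov}(1) in $Y\setminus\Gamma$, we prolong this path within $Y\setminus\Gamma$ so that it ends at a genuine embedding. Using the same theorem in $Y$, we deform the prolonged path, with fixed ends, to a path $f_t$ of isocontact embeddings. The contact isotopy extension theorem gives a contact isotopy $\psi_t$ with $\psi_t^{-1}|_N=f_t$. (To apply it, carry out the preceding steps for a slight enlargement of $N$, and cut off the Hamiltonian.)

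The paths $g_t$ and $f_t$ are homotopic through isotopies that start at the inclusion and end in $Y\setminus\Gamma$. Restriction from ambient isotopies of $Y$ to isotopies of $N$ is a fibration with contractible fibers. Hence $\phi_t$ and $\psi_t$ are joined by a family of ambient isotopies $\phi^s_t$ with $\phi^s_1(\Gamma)\cap N=\emptyset$. As $K(Z)\subset N$, the cylinders $\Delta(\phi^s_t(\Gamma),Z)$ give the required isotopy.
\end{proof}

\subsection{Cancelling systems}
A \emph{cancelling system of type $(j,r)$} is a cobordism with negative end $\Sp^{2n+1}$, together with a Morse function of the following kind. It has $r$ critical points of index $j$ on one level, $r$ critical points of index $j+1$ on a higher level, and no others. For some gradient-like field, the $a$-th attaching sphere and the $b$-th belt sphere in a middle level meet transversely in $\delta_{ab}$ points. Such a cobordism is diffeomorphic to a product.

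\begin{lemma}\label{lem:unique}
Any orientation preserving identification of the negative ends of two cancelling systems of the same type extends to a diffeomorphism that takes levels to levels.
\end{lemma}
\begin{proof}
Isotope the attaching map of each $(j+1)$-handle until it crosses the corresponding $j$-handle along one standard framed disk $D^j\times\{\mathrm{pt}\}$ and misses the other $j$-handles. The complementary hemispheres give $r$ disjoint embeddings $D^j\times D^{2n+1-j}\to\Sp^{2n+1}$, and these determine all the attaching maps. Reflecting the last coordinate in both handles of a pair if necessary, we may assume that they preserve orientation. They are then unique up to isotopy by the disk theorem. Isotopies of attaching maps are realized by diffeomorphisms that preserve levels.
\end{proof}

\begin{proposition}\label{prop:model}
For $1\le j\le2n-3$ and $r\ge1$, there is a $(2n+2)$-dimensional Liouville cobordism $R=T'\cup T''$ with negative end $(\Sp^{2n+1},\xi_{\std})$ such that
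\begin{enumerate}
\item $R$ is Liouville homotopic to a trivial cobordism, relative to its negative end;
\item $T'$ and $T''$ are thin, and their Morse functions form a cancelling system of type $(j,r)$;
\item if $j\ge3$, then $T'$ and $T''$ are stabilizations.
\end{enumerate}
\end{proposition}

We first construct a domain in dimension $2n$. Let $N_0=\Sp^{j-1}\times\Sp^{2n-2-j}$, and let $C_0$ be the $(2n-2)$-dimensional cobordism obtained by attaching a $j$-handle to $N_0\times[0,1]$ along $\Sp^{j-1}\times\{\mathrm{pt}\}$. Let $C'$ be the disjoint union of $r$ copies of $C_0$, and put $N'=\partial_-C'$.

The manifold $N_0$ sits with trivial normal bundle in the attaching region $\Sp^{j-1}\times D^{2n-j}$ of a $2n$-dimensional $j$-handle. Attaching $C_0\times D^2$ along $N_0\times D^2$ is smoothly the same as attaching this handle, because $N_0\times[0,1]\times D^2$ is absorbed in a collar. Hence the standard copy of $\natural^r(\Sp^j\times D^{2n-j})$ in $\C^n$ is, up to isotopy, the union of a ball and $C'\times D^2$.

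\begin{lemma}\label{lem:A}
Let $3\le j\le2n-3$. There are a star-shaped domain $B_0\subset\C^n$, a compactly supported function $h$ that vanishes near $B_0$, and a Liouville subdomain $A$ of $(\C^n,\lambda_{\std}+dh)$ with the following properties. The domain $A$ is obtained from $B_0$ by attaching a product handle $C'\times D_\delta$, and this decomposition is smoothly isotopic to the standard one above.
\end{lemma}
\begin{proof}
Start with the smooth decomposition. There is a fibration
$$SO(2n-2)/U(n-1)\to SO(2n)/U(n)\to\Sp^{2n-2},$$
and $C'$ has the homotopy type of a complex of dimension at most $2n-3$. So the standard symplectic structure on $TC'\oplus\C$ is homotopic to a split one, $\eta\oplus\omega_{\std}$. By Theorem \ref{thm:EM}, we may assume that $\eta$ is compatible with overtwisted contact structures on both ends of $C'$. The same theorem, applied to each component, lets us assume that $\eta=d\lambda_{C'}$ for a Liouville cobordism structure.

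Along $N'$, the homotopy makes the inclusion $N'\to\Sp^{2n-1}$ a formal isocontact embedding with a trivialized normal bundle. By Theorem \ref{thm:CPP}, it is formally isotopic to a genuine one. We carry the embedding of $C'\times D^2$ and the homotopy along with this formal isotopy. Now attach the product handle $C'\times D_\delta$ along $N'$, replacing the ball by a suitable star-shaped domain $B_0$. The resulting Liouville domain $A$ comes with a formal symplectic embedding in $\C^n$ that is the inclusion near $B_0$.

Proposition \ref{prop:embed} applies with $C=C'\times\{0\}$. After decreasing $\delta$, we obtain an exact embedding of $A$. The Liouville form of $A$ is then $\lambda_{\std}+dh$, where $h$ vanishes near $B_0$. Extend $h$ to $\C^n$ with compact support.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
If $j\le2$, we create $r$ cancelling pairs of Weinstein handles of indices $j$ and $j+1$ by a Weinstein homotopy \cite[Chapter 12]{CE}. Take $v_s=Z$. The stable sets consist of isotropic spheres $S$ of dimension at most $2$, with neighborhoods modeled on $J^1(S)\times\C^{n-\dim S}$. A disk bundle over $S$ in $J^1(S)\times\C^{n-\dim S-1}$ serves as $N$.

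Now let $j\ge3$. Take $B_0\subset A$ and $h$ from Lemma \ref{lem:A}, and let $B$ be a round ball whose interior contains $A$ and the support of $h$. In $\C^n\times\C$, with the form $\lambda_{\std}+dh+\frac12\rho^2d\theta$, let $X_0\subset X_1\subset X_2$ be obtained by rounding the corners of
$$B_0\times D_1\subset A\times D_2\subset B\times D_3.$$
Put $T'=X_1\setminus\Int X_0$ and $T''=X_2\setminus\Int X_1$. These are stabilizations of $A\setminus\Int B_0$ and $C''=B\setminus\Int A$, which proves (3).

Replace $h$ by $sh$ for $s\in[0,1]$. The Liouville field stays transverse to $\partial X_0$ and $\partial X_2$, and it does not change near $X_0$. For $s=0$, both domains are star-shaped. This proves (1).

To see that $T'$ is thin, join $Z_{C'}$ linearly to a gradient-like field for the handle decomposition of $C'$, and extend twice by \eqref{eqn:ext}. All the stable sets lie in $N'$. Let $N=N'\times D_\epsilon\subset\partial B_0\times\{0\}$, which has codimension $2$ in $\partial X_0$ and has no closed components. It lies in a tubular neighborhood of the attaching spheres $K(v_1)$. Shrinking this neighborhood proves (T2).

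Next consider $T''$. Smoothly, $C''$ consists of $r$ handles of index $j+1$, attached along the spheres $\Sp^j\times\{\mathrm{pt}\}\subset\partial A$. Some Liouville trajectory $\ell$ runs from $\partial A$ to $\partial B$. Otherwise the flow would map $C''$ into itself while expanding its volume. As $C''$ is simply connected and has dimension at least $4$, the arc $\ell$ is isotopic to a trajectory of a gradient-like field for the handle decomposition. We may thus choose such a field $w$ to agree with $Z$ along $\ell$ and near $\partial C''$. Then $\ell$ is a trajectory of each $w_s=(1-s)Z+sw$. By compactness, all the sets $K(w_s)$ miss a small open ball around the initial point of $\ell$. Let $N$ be the complement of this ball in $\partial A\times\{0\}\subset\partial X_1$, and put $v_s=\overline w_s$. This gives (T1).

The submanifold $\partial A\times\{0\}$ bounds a page $P\cong\natural^r(\Sp^j\times D^{2n-j})$ in $\partial X_1$. By an isotopy that fixes $K(v_1)$, we can shrink $P$ into any neighborhood of the union of $K(v_1)$ with finitely many arcs. A codimension $2$ submanifold generically misses these arcs, and (T2) follows.

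Finally, the handles of $A\setminus\Int B_0$ and $C''$ are in cancelling position up to isotopy. This remains true after thickening them by a disk, which completes the proof of (2).
\end{proof}

\section{Realizing concordances}\label{s4}
We begin with a smooth normal form.

\begin{lemma}\label{lem:normal}
Let $\Delta$ be a concordance such that $(E,\partial_+E)$ is $3$-connected. Then $\Sp^{2n+1}\times[0,1]$ has a Morse function that is regular along $\Delta$, and that is divided by regular levels into cancelling systems of types $(j,r)$ with $1\le j\le2n-3$. If $(E,\partial_-E)$ is $2$-connected, only types with $j\ge3$ are needed.
\end{lemma}
\begin{proof}
The exterior $E$ is a connected cobordism of dimension $2n+2$ that is a product along its side boundary. By handle trading \cite{Wall}, it has a handle decomposition on $\partial_-E$ with indices between $1$ and $2n-2$. If $(E,\partial_-E)$ is $2$-connected, we also trade the handles of indices $1,2$ for handles of indices $3,4$. Filling in the tubular neighborhood of $\Delta$, we obtain a Morse function on $\Sp^{2n+1}\times[0,1]$ that is regular along $\Delta$.

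We now follow the proof of the $h$-cobordism theorem \cite{Mil} for the ambient cobordism, but stop short of cancelling any handle. Births of pairs and reorderings of handles of the same index can be performed in $E$. So can handle slides, because the guiding arcs generically miss a codimension $2$ submanifold. These operations therefore keep the function regular along $\Delta$. Isotopies of attaching spheres that cross $\Delta$ will be used only to verify cancelling position. They change the gradient-like field, but not the function.

For each $1$-handle, create a pair of handles of indices $2$ and $3$. The ambient cobordism is simply connected. Hence we can slide the new $2$-handle over the old ones until its attaching circle is homotopic, in the ambient level above the $1$-handles, to a circle that runs once over the given $1$-handle and over no other. In this dimension, homotopic links of circles are isotopic. Place the new $2$-handles below the old ones. Together with the $1$-handles, they form a cancelling system.

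What remains is an $h$-cobordism on a sphere whose lowest index is some $j\ge2$. Let $r$ be the number of $j$-handles. The boundary map from $(j+1)$-chains to $j$-chains is surjective. After slides among the $(j+1)$-handles, $r$ of them have boundaries equal, up to sign, to the $j$-handles. The Whitney trick in the ambient level shows that they are in cancelling position \cite[\S6]{Mil}. We place them below the other $(j+1)$-handles, split off a cancelling system, and repeat. As no handle has index above $2n-2$, the process ends with $j\le2n-3$.
\end{proof}

\begin{proposition}\label{prop:realize}
Under the assumptions of Theorem \ref{thm:conc}, there is a Liouville domain
$$X=\D^{n+1}\cup T_1\cup\dots\cup T_k,$$
Liouville homotopic to $\D^{n+1}$, such that every Liouville trajectory through $\partial W_0$ reaches $\partial X$. If $W$ is the union of $W_0$ with these trajectories, then there is an orientation preserving diffeomorphism
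$$(X,W)\cong\bigl(\D^{n+1}\cup\Sp^{2n+1}\times[0,1],\,W_0\cup\Delta\bigr).$$
If $(E,\partial_-E)$ is $2$-connected, each $T_i$ can be chosen to be a stabilization whose handles have index at least $3$.
\end{proposition}
\begin{proof}
We work through the cancelling systems of Lemma \ref{lem:normal} in order. Suppose that the part of the smooth pair below the next system has been realized by a pair $(X,W)$, with $X$ Liouville homotopic to the ball. By Gray's theorem, $\partial X$ is the standard contact sphere. Attach the cobordism $R=T'\cup T''$ of Proposition \ref{prop:model} of the appropriate type. The domain $X\cup R$ is Liouville homotopic to $X$. By Lemma \ref{lem:unique}, we can identify the next cancelling system with $R$. This gives a cylinder in $R$, starting at $\partial W$, along which the Morse functions of $T'$ and $T''$ are regular.

Apply Lemma \ref{lem:move} to the part of this cylinder in $T'$, and let $\psi_t$ be the resulting contact isotopy. Change the gluing of $T'$ to $X$ by $\psi_1$. As usual, this involves rescaling the Liouville form and inserting a piece of the symplectization. The gluings by $\psi_t$ form a Liouville homotopy, so the ambient domain is still homotopic to the ball. In the reglued domain, the trajectories through $\partial W$ cross $T'$. By Lemma \ref{lem:move}, the cylinder that they form has the required smooth type.

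The isotopy in Lemma \ref{lem:move} moves the upper end of the cylinder. We extend it over a collar in $T''$, preserving levels, so that the Morse function stays regular along the rest of the cylinder. Now treat $T''$ in the same way. This completes the inductive step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
Take $(X,W)$ from Proposition \ref{prop:realize}. The submanifold $W$ is symplectic, and it is $W_0$ with a Liouville collar attached. Since $X$ is Liouville homotopic to the ball, the Gray--Moser argument gives a symplectomorphism $\widehat X\to\C^{n+1}$ that preserves the Liouville forms up to the differential of a compactly supported function; compare \cite[Chapter 11]{CE}. The image of $\widehat W$ is therefore conical at infinity. After rescaling, it meets $\D^{n+1}$ in a filling that is Liouville homotopic to $W_0$.

This filling is carried to $W_0\cup\Delta$ by an orientation preserving diffeomorphism of the ball, and such a diffeomorphism is isotopic to the identity \cite{Cerf}. For the last assertion, isotope $D$ so that it is linear near the origin. It is then the union of a linear filling and a concordance.
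\end{proof}

\section{The contact embedding at the boundary}\label{s5}
\subsection{The formal class}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\Delta_K$ as the union of the linear disk and a concordance. The exterior $E$ is homotopy equivalent to the complement of $K$, and both $\partial_\pm E$ are homotopy equivalent to a meridian. So both pairs $(E,\partial_\pm E)$ are $3$-connected. Theorem \ref{thm:conc} gives (1) and (2). Its proof also gives a symplectic embedding $e:\C^n\to\C^{n+1}$ that commutes with the radial flows at infinity, and hence a contact embedding $\iota$ of the standard sphere. It remains to find the formal class of $\iota$.

Let $V_\R$ and $V_\C$ be the spaces of injective real linear maps and of symplectic linear maps $\C^n\to\C^{n+1}$. Then
$$V_\R\simeq SO(2n+2)/SO(2),\qquad V_\C\simeq U(n+1)/U(1).$$
The formal contact structures on the linear embedding $\Sp^{2n-1}\to\Sp^{2n+1}$ are the sections of a bundle whose fiber is the homotopy fiber of $U(n)/U(1)\to SO(2n+1)/SO(2)$. Adding the radial direction identifies this fiber with the homotopy fiber of $V_\C\to V_\R$, because $SO(2n+1)/U(n)=SO(2n+2)/U(n+1)$. So these formal structures are classified by $\pi_{2n}(V_\R,V_\C)$, with the linear one corresponding to zero.

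Let $e_K$ be a parametrization of $\Delta_K$ that is linear near the boundary. By (1) and \cite{Cerf}, the restriction of $e$ to a large ball is, after rescaling, isotopic to $e_K$. Transporting the formal data along this isotopy gives a homotopy of $de_K:\D^n\to V_\R$ to a map into $V_\C$. Its restriction to the boundary represents the formal class of $\iota$. Since the homotopy extends over the disk, this class is, up to sign, the image of
$$[de_K]\in\pi_{2n}(V_\R)=\pi_{2n}(SO),$$
which is the Smale invariant of $K$. The Smale invariant of a codimension $2$ knot lies in the kernel of the $J$-homomorphism \cite{HM}, and that kernel is zero in even degrees. This proves (3).
\end{proof}

\begin{ex}\label{ex:knots}
We recall a classical construction of knots, see \cite{Ker}. To $\Sp^1\times D^{2n+2}$, attach $r$ trivial $4$-handles. Then attach $r$ handles of index $5$ along spheres representing $t^2-t+1$ times the generators of the free $\Z[t^{\pm1}]$-module $\pi_4$. Call the result $M$. The polynomial equals $1$ at $t=1$, so attaching a $2$-handle along the circle turns $M$ into a ball. The belt sphere of the $2$-handle is a knot $K_r\subset\Sp^{2n+2}$.

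The inclusion $\partial M\to M$ is $(2n-3)$-connected, and $2n-3\ge5$. Hence the complement of $K_r$ has
$$\pi_1=\Z,\qquad\pi_2=\pi_3=0,\qquad\pi_4=\bigl(\Z[t^{\pm1}]/(t^2-t+1)\bigr)^r.$$
As $t^2-t+1$ divides $t^6-1$, the fourth Betti number of the $6$-fold cyclic cover of the complement is at least $2r$.
\end{ex}

\subsection{Infinitely many contact isotopy classes}
\begin{lemma}\label{lem:bound}
Let $U$ be a Liouville domain with an exact embedding in $\C^{n+1}$, and let $d\ge1$. There is a constant $c$ such that $\dim H^*(\widetilde U';\Q)\le c$ for every Liouville filling $U'$ of the contact manifold $\partial U$ and every $d$-fold cover $\widetilde U'\to U'$.
\end{lemma}
\begin{proof}
We use symplectic cohomology over $\Q$, with its period filtration and transfer maps \cite{Sei,CO}. The embedding gives a Liouville cobordism from $\partial U$, with a non-degenerate contact form $\alpha$, to the boundary of an irrational ellipsoid. Glue it to $U'$, and call the result $X'$. This is a Liouville filling of the standard sphere. Hence it is a ball \cite{McD}, and $SH^*(X')=0$ by \cite[Corollary 6.5]{Sei}.

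The Floer complex of $X'$ is $\Z$-graded, and only finitely many Reeb orbits of the ellipsoid contribute to degree $-1$. So the unit already vanishes in $SH^{*,<L}(X')$, for some $L$ that depends only on the ellipsoid. By the filtered transfer map, the unit vanishes in $SH^{*,<L}(U')$. Pulling back the Floer data, we see that it vanishes in $SH^{*,<L}(\widetilde U')$ as well.

The map $H^*(\widetilde U')\to SH^{*,<L}(\widetilde U')$ is a map of $H^*(\widetilde U')$-modules, and is therefore zero. The long exact sequence bounds $\dim H^*(\widetilde U')$ by the number of non-constant generators. This is at most $2d$ times the number of closed Reeb orbits of $\alpha$ of period less than $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Let $(X,W)$ be the pair given by Proposition \ref{prop:realize} for the knot $K_r$ of Example \ref{ex:knots}, with $W_0$ linear. We take all the $T_i$ to be stabilizations with handles of index at least $3$. Let $\iota_r$ be the contact embedding at the boundary. It is formally standard by the proof of Theorem \ref{thm:main}.

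We first turn the complement of $W$ into a Liouville domain. The forward flow of $\D^{n+1}$ is an open subset $\C^n\times\C\subset\widehat X$, in which $\widehat W=\C^n\times\{0\}$. Setting $p=\rho^2/2$ identifies $\C^n\times(\C\setminus\{0\})$ with the region $\{p>0\}$ in $(\C^n\times T^*\Sp^1,\lambda_{\std}+p\,d\theta)$. Gluing along this region, we define
$$\widehat U_r=(\widehat X\setminus\widehat W)\cup(\C^n\times T^*\Sp^1).$$
This is the completion of a Liouville domain $U_r$ that is homotopy equivalent to the complement of $K_r$.

The contact manifold $\partial U_r$ is obtained from $\partial X$ by replacing a standard neighborhood of $\partial W$ with a fixed piece. Such a neighborhood is determined up to isotopy by the embedding $\iota_r$, since $H^1(\Sp^{2n-1};\Z)=0$. Thus $\partial U_r$ depends only on the contact isotopy class of $\iota_r$.

Next we show that $U_r$ has an exact embedding in $\C^{n+1}$. The manifold $\widehat U_r$ can be smoothly isotoped into its open subset $\widehat X\setminus\widehat W$, and $\widehat X\cong\C^{n+1}$. This gives a formal symplectic embedding. The domain $U_r$ is built from a neighborhood of the isotropic circle $\{0\}\times\Sp^1$ by attaching one cobordism for each $T_i$. This cobordism has the same handles as $T_i$, and the same set of trajectories that never reach the top. Those trajectories lie in a codimension $2$ symplectic submanifold tangent to $Z$, because $T_i$ is a stabilization. By the $h$-principle for subcritical isotropic embeddings \cite[Chapter 12]{EMi}, we make the formal embedding symplectic near the circle, with zero action along it. Repeated application of Proposition \ref{prop:embed} now gives an exact embedding of $U_r$, up to shrinking along the Liouville flow.

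If $\iota_{r'}$ is contact isotopic to $\iota_r$, then $U_{r'}$ is a Liouville filling of $\partial U_r$. Lemma \ref{lem:bound} with $d=6$, together with Example \ref{ex:knots}, bounds $r'$ in terms of $r$. So each contact isotopy class contains only finitely many of the $\iota_r$.
\end{proof}

\section{The fundamental group of the complement}\label{s6}
\subsection{Holomorphic lines}
Let $W$ be as in Theorem \ref{thm:pi1}, and let $\widehat W\subset\C^{n+1}$ be its completion. Choose a contact form on $\Sp^{2n+1}$ whose Reeb field is tangent to $\partial W$. A large multiple of this form is induced on the boundary of a star-shaped domain $B\supset\D^{n+1}$, and $(B,B\cap\widehat W)$ is diffeomorphic to $(\D^{n+1},W)$. After rescaling, we view a slightly larger closed domain $B^+$ as a subset of $P=\C\mathbb{P}^{n+1}$ that misses the hyperplane $H$ at infinity.

Choose a compatible almost complex structure $J$ on $P$ that is standard near $H$, is cylindrical near $\partial B$, and preserves the tangent spaces of $\widehat W\cap B^+$. Then $\partial B$ is strictly pseudoconvex. Fix a point $p\in H$. By a \emph{line}, we mean a $J$-holomorphic sphere of degree one through $p$. We use the standard theory of such spheres \cite{MS}.

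The class of a line is indecomposable, so lines are simple and their moduli space is compact. Lines that stay in the standard neighborhood of $H$ are regular. A generic perturbation of $J$, in a shell between this neighborhood and $B^+$, makes the other lines regular. The lines with one additional marked point then form a closed oriented manifold $\mathcal U$ of dimension $2n+2$, with an evaluation map $\mathrm{ev}:\mathcal U\to P$.

By positivity of intersections, a line through a point $q\in H\setminus\{p\}$ lies in $H$. So $q$ is a regular value of $\mathrm{ev}$ with exactly one preimage. Let $\mathcal U_0$ be the component of $\mathcal U$ that contains this preimage.

\subsection{Lifting lines to a cover}
\begin{proof}[Proof of Theorem \ref{thm:pi1}]
Put $\Omega=\Int B\setminus\widehat W$. Let $\widetilde\Omega\to\Omega$ be the connected covering that corresponds to the image of $\pi_1(\partial B\setminus\widehat W)$. We must show that it has one sheet.

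Let $O\subset P$ be the open set formed by $P\setminus\Int B$, an inner collar of $\partial B$, and a tubular neighborhood of $\widehat W\cap B$. By the assumption on $W$ and van Kampen's theorem, $\pi_1(O\cap\Omega)$ is generated by loops near $\partial B$. Hence the covering has a section over $O\cap\Omega$. Gluing $O$ to $\widetilde\Omega$ along this section, we obtain a connected Hausdorff manifold $\widetilde P$ with a local diffeomorphism $\widetilde P\to P$. Each point of $P\setminus\Omega$ has exactly one preimage.

A line has at most one continuous lift to $\widetilde P$, since $p$ has one preimage. The set of lines that lift is open, and lifts vary continuously. The lines in $H$ lift. We claim that the set of lines that lift is also closed.

Suppose that $u_i\to u$, and that $u_i$ has a lift $\widetilde u_i$. Let $z$ be a point with $u(z)\notin\Omega$. We show that $z$ has a connected open neighborhood $V$ such that $u(\overline V)\subset O$, and such that $u_i(V)\not\subset\Omega$ for large $i$. There are four cases.
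\begin{enumerate}
\item If $u(z)\notin B$, any small disk works.
\item If $u(z)\in\partial B$, the maximum principle shows that $u$ takes values outside $B$ arbitrarily close to $z$. Again any small disk works.
\item If $u(z)\in\Int B$ and $z$ is an isolated point of $u^{-1}(\widehat W)$, then its local intersection index is positive \cite[Proposition 7.1]{CM}. So the $u_i$ meet $\widehat W$ in any small disk around $z$.
\item Otherwise, by unique continuation, $u$ maps the component of $u^{-1}(\Int B)$ containing $z$ into $\widehat W$. The closure of this component contains a point of type (2). We take $V$ to be a small connected neighborhood of this closure.
\end{enumerate}

On such a set $V$, and for large $i$, the map $u_i$ has two lifts: the map $\widetilde u_i$, and $u_i$ itself viewed as a map to $O\subset\widetilde P$. They agree at any point that is mapped outside $\Omega$, so they agree on $V$.

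Cover the compact set $u^{-1}(P\setminus\Omega)$ by finitely many such sets $V$. Choose a compact set $L\subset u^{-1}(\Omega)$ whose interior, together with these sets, covers the sphere. For large $i$, there is a short homotopy from $u_i|_L$ to $u|_L$ in $\Omega$, which stays in $O$ over each $L\cap V$. Lifting it from $\widetilde u_i$ gives a lift of $u|_L$ that agrees with $u:V\to O$ on the overlaps. Hence $u$ lifts, and the claim is proved.

It follows that $\mathrm{ev}$ lifts to a map $\mathcal U_0\to\widetilde P$. This map has degree $\pm1$, as we see by looking at $q$. Since $\mathcal U_0$ is closed and $\widetilde P$ is connected, the map is surjective and $\widetilde P$ is compact. Thus $\widetilde P\to P$ is a covering. It has one sheet over $H$, and hence one sheet everywhere.

For the last assertion of the theorem, the boundary complement of $\Delta_K$ has cyclic fundamental group. The group of $K$ is then cyclic with abelianization $\Z$.
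\end{proof}

\begin{remark}\label{rmk:linear}
When $\partial W$ is the linear sphere and $n\ge2$, the same lines control the infinite cyclic cover. In this case $\widehat W$ closes up to a hypersurface $\overline W\subset P$ of degree one. Choose $J$ so that $\overline W$ is complex, and choose $p\notin\overline W$. Each line not contained in $H$ meets $H\cup\overline W$ in $p$ and in exactly one other point. So the preimage in $\mathcal U$ of $P\setminus(H\cup\overline W)$ is a $\C^*$-bundle, and the evaluation map on it is proper of degree one.

The same holds after passing to infinite cyclic covers. Every homology class of the infinite cyclic cover of the knot complement therefore comes from the cover of this bundle. It can be pushed along the fibers into the cover of a punctured neighborhood of $\widehat W$. As $W$ is a ball \cite{McD}, the infinite cyclic cover is acyclic. Together with Theorem \ref{thm:pi1} and \cite{Lev}, this recovers the unknottedness theorem of \cite{Z25}. By Theorem \ref{thm:main}, it is this step that fails when the boundary is only formally standard.
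\end{remark}

\end{document}
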